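\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=20mm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
{\theoremstyle{definition}\newtheorem{rmk}[thm]{Remark}}
\def\R{\mathbb{R}}
\def\O{\mathscr{O}}
\def\V{\mathcal{V}}
\def\H{\mathcal{H}}
\def\L{\mathcal{L}}
\def\K{\mathcal{K}}
\def\DD{\mathbb{D}}
\def\div{\mathrm{div}\,}
\def\rot{\mathrm{rot}\,}
\def\ep{\varepsilon}
\def\loc{\mathrm{loc}}

\begin{document}
\title{\bf Wake-weighted estimates along the path of a moving body, with applications to the attainability of self-propelled motions in a Navier-Stokes fluid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract.} We study the large time behavior of a rigid body of arbitrary shape that propels itself through a Navier-Stokes fluid in $\R^3$ by a tangential surface velocity. The body is free to translate and to rotate. We introduce an anisotropic weight that follows its past path and prove weighted estimates which capture the wake. As an application, we show that a small steady or time-periodic surface velocity produces a steady or time-periodic motion that is stable and attracts every weak solution of finite energy. In particular, this motion is attainable from rest. The initial data may be arbitrarily large, and no symmetry is assumed.

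\section{Introduction}
\quad A rigid body $\O\subset\R^3$ moves freely in a viscous incompressible fluid that fills $D=\R^3\setminus\O$. No force or torque is applied from outside. The body propels itself by a prescribed tangential velocity $u_*$ on its surface, which we call the thrust. We normalize the density and the viscosity of the fluid to be $1$. In the frame of the body, with origin at the center of mass, the equations are
\begin{align}\label{sys}
\left\{
\begin{aligned}
&\partial_tu+(u-\eta)\cdot\nabla u+\omega\times u=\Delta u-\nabla p,\quad \div u=0\quad\text{in }D,\\
&u|_{\partial D}=\eta+u_*,\qquad u\to0\ \text{ as }|x|\to\infty,\\
&m(\xi'+\omega\times\xi)=-\int_{\partial D}\mathbb T(u,p)\nu\,dS,\qquad
J\omega'+\omega\times J\omega=-\int_{\partial D}x\times\mathbb T(u,p)\nu\,dS.
\end{aligned}\right.
\end{align}
The unknowns are the fluid velocity $u$, the pressure $p$ and the velocity $\eta=\xi(t)+\omega(t)\times x$ of the body. Further, $m$ is the mass, $J$ the inertia tensor, $\nu$ the outer normal of $D$, and $\mathbb T=2\DD u-p\mathbb I$ with $2\DD u=\nabla u+(\nabla u)^\top$.

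Suppose that everything is at rest at $t=0$, and that the thrust is switched on and becomes steady or time-periodic after a finite time. Does the motion approach a steady or time-periodic one? For a body whose translation is prescribed, this is the starting problem of Finn \cite{finn}. It was solved by Galdi, Heywood and Shibata \cite{ghs}; see Hishida and Maremonti \cite{hm} and Palma \cite{palma} for weak solutions. For a self-propelled body the question belongs to the program of Galdi \cite{g99,g02}, who constructed steady solutions of (\ref{sys}). The steady problem has been developed further in \cite{hst,nrs}.

Two partial answers are known. Silvestre \cite{sil} constructed global weak solutions, and proved attainability at small Reynolds numbers when the body and the thrust are axisymmetric, so that the body only translates. Hishida \cite{his} proved that small basic motions, possibly time-dependent, are stable under small disturbances when the body is a ball. He points out that his analysis does not allow an arbitrary shape. For an arbitrary shape, the results of Ervedoza, Maity and Tucsnak \cite{emt} and of Galdi \cite{g22} concern convergence to the state of rest. To our knowledge, neither stability nor attainability has been proved for a nontrivial self-propelled motion of a body of general shape.

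The obstruction is the rotation. If $U$ is a basic flow and $u$ a disturbed one, the equation for $u-U$ contains
\begin{align}\label{bad}
\big((\omega_u-\omega_U)\times x\big)\cdot\nabla U.
\end{align}
For a ball one removes this term by using a frame that does not rotate. For other shapes the domain is not fixed in that frame. The energy method would absorb (\ref{bad}) if $|x|U$ were square integrable, but even the flow of a force dipole is too slowly decaying for this.

The following is our main result. It is stated in full in Theorems \ref{thmper} and \ref{thmatt}.
\begin{thm}\label{intro1}
Let the body have any smooth shape and any distribution of mass. Let $u_*$ be a small thrust that is steady or time-periodic. Then $(\ref{sys})$ has a steady, respectively time-periodic, solution $U$ of finite energy. Every weak solution $u$ whose thrust equals $u_*$ from some time on satisfies
\begin{align}\label{conv}
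\lim_{t\to\infty}\Big(|\xi_u(t)-\xi_U(t)|+|\omega_u(t)-\omega_U(t)|+\int_t^{t+1}\|u-U\|_{L^2}^2\,ds\Big)=0.
\end{align}
The initial energy and the thrust during the start may be arbitrarily large.
\end{thm}
It follows from a stability criterion in which no periodicity is required; see Theorem \ref{thmstab}.
\begin{thm}\label{intro2}
Let $U$ be a strong solution of $(\ref{sys})$ for which the thrust, $\|\nabla U\|_{L^2(D)}$ and $\|(1+|x|)U\|_{L^5}$ are small uniformly in time. Then $U$ is stable in the energy norm, and $(\ref{conv})$ holds for all weak solutions with the same thrust.
\end{thm}

Our starting point is the method of Tomoki Takahashi \cite{tak}. For a prescribed translation he measures the flow with the weight $(1+|x|)^\alpha(1+|x|-x_1)^\beta$, which has the shape of the wake. He proves weighted estimates in $\R^3$ from the kernel and transfers them to $D$ by a cut-off. Weighted estimates for prescribed motions with rotation were recently obtained by Asami \cite{asami}. A free body has no direction of travel that is known in advance: it may follow a line or a helix, go round a circle, or stay in place. We therefore build the weight from the past path of the body, see (\ref{W}). For a translation this gives back the weight of \cite{tak}, with $\alpha=\beta=-3/2$. For a periodic motion it yields $(1+|x|)U\in L^5$, uniformly over all the types of path just listed. The weight reproduces itself under the nonlinear term by an inequality of ``3G'' type. Such inequalities come from potential theory \cite{cfz} and were used for the Navier-Stokes equations by Zhang \cite{zhang}.

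The bound in $L^5$ does not allow us to absorb (\ref{bad}) in the energy. Instead, we let the force system that generates $U$ travel along the \emph{disturbed} path, and we solve the Navier-Stokes equations in $\R^3$ with this source. The solution $V$ is small whatever the path is, and it takes up the term (\ref{bad}) exactly. By Galilean invariance only $\nabla(V-U)$ has to be square integrable in time, and this follows from the weighted bound. The remaining error has compact support, and an energy estimate finishes the proof. An auxiliary flow in the whole space was also used in \cite{hm}, for a prescribed motion.

Section 2 contains the notation and the precise statements. The weighted estimates are proved in Section 3. In Section 4 we pass from $D$ to $\R^3$ by a cut-off near the boundary. Section 5 constructs the periodic motion and its wake, and Section 6 proves stability and attainability.

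\section{Main theorems}
\subsection{Notation}
\quad The body $\O$ is the closure of a bounded domain with smooth boundary, and $D$ is connected. Its density $\rho$ lies between two positive constants, and $\int_\O\rho x\,dx=0$. We put $\rho=1$ in $D$. Constants depend only on $\O$ and $\rho$, and on the period when there is one.

We write $B_R(x)$ for a ball, $B_R=B_R(0)$, and $\|\cdot\|_{q,\Omega}$ and $(\cdot,\cdot)_\Omega$ for the norm of $L^q(\Omega)$ and the usual pairing. The subscript $\Omega$ is dropped when $\Omega=\R^3$. We set
\begin{align*}
(f,g)_\rho=(\rho f,g),\qquad \|f\|_\rho^2=(f,f)_\rho,\qquad \langle f\rangle_q(x)=\|f\|_{q,B_1(x)},
\end{align*}
and $\div(f\otimes g)=\sum_j\partial_j(f_jg)$. The Helmholtz projection on $\R^3$ is denoted by $P$. Velocity fields are extended into $\O$ by the velocity of the body. Let
\begin{align*}
\V=\{v\in L^6(\R^3)\mid\nabla v\in L^2(\R^3),\ \div v=0,\ v\text{ is a rigid velocity in }\O\}.
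\end{align*}
If $v$ is rigid in $\O$, we write $\eta_v=\xi_v+\omega_v\times x$ for that rigid velocity, regarded as a field on $\R^3$. Let $\V_c$ consist of the elements of $\V$ with compact support, and let $\H$ be its closure in $L^2(\R^3)$. For $v,\varphi\in\V$ we have
\begin{align*}
2(\DD v,\DD\varphi)_D=(\nabla v,\nabla\varphi),\qquad|\xi_v|+|\omega_v|+\|v\|_6\le C\|\nabla v\|_2.
\end{align*}

A \emph{thrust} is a tangential field $u_*$ that is $C^1$ in time with values in $C^3(\partial D)$. Let $\mathsf d$ be the distance to $\partial D$, extend $u_*$ constantly along the normals, and let $\chi_0$ be a cut-off equal to $1$ near $\partial D$ and supported in a tubular neighborhood. Put
\begin{align*}
a=\rot(\chi_0\,\mathsf d\,u_*\times\nabla\mathsf d)\ \text{ in }D,\qquad a=0\ \text{ in }\O.
\end{align*}
Then $a$ is solenoidal, its trace from $D$ is $u_*$, and $\|a\|_{C^k(\overline D)}\le C\|u_*\|_{C^{k+1}}$ for $k\le2$. We fix $R_0\geq1$ such that $B_{R_0}$ contains $\O$ and the support of $\chi_0$, and set $R_1=3R_0$. We write $\hat u=u-a$. For $\tilde u\in a+\V$ define
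\begin{align*}
c(\tilde u;f,\varphi)&=\big((\tilde u-\eta_{\tilde u})\cdot\nabla f,\varphi\big)_D+(\omega_{\tilde u}\times f,\varphi)_\rho,\\
\L_{\tilde u}(f,\varphi)&=(\partial_tf,\varphi)_\rho+2(\DD f,\DD\varphi)_D+c(\tilde u;f,\varphi).
\end{align*}
The form $c$ is skew-symmetric in $(f,\varphi)$ because $u_*\cdot\nu=0$. The system (\ref{sys}) says that $\L_u(u,\varphi)=0$ for all $\varphi\in\V_c$.

\begin{df}\label{weak}
A weak solution with initial value $u_0\in\H$ is a field $u=a+\hat u$ with $\hat u\in C_w([0,\infty);\H)\cap L^2_\loc([0,\infty);\V)$ and $u(0)=u_0$, such that $\L_u(u,\varphi)=0$ in the sense of distributions in $t$ for all $\varphi\in\V_c$, and
\begin{align}\label{EI}
\frac12\|\hat u(t)\|_\rho^2+\int_s^t\|\nabla\hat u\|_2^2\,d\tau\le\frac12\|\hat u(s)\|_\rho^2-\int_s^t\L_u(a,\hat u)\,d\tau
\end{align}
for $s=0$ and all $t>0$.
\end{df}
A weak solution exists for every thrust and every $u_0\in\H$, by the Galerkin method as in \cite{sil}. The right side of (\ref{EI}) passes to the limit because $a$ has compact support.

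Let $\eta=\xi(t)+\omega(t)\times x$ be locally bounded in $t$. The orientation $Q(t)\in SO(3)$ and the position $h(t)$ solve $Q'x=Q(\omega\times x)$ and $h'=Q\xi$. A field $f$ is seen in the inertial frame as $f^\sharp(t,h+Qx)=Qf(t,x)$, and
\begin{align*}
\partial_tf^\sharp=(\partial_t^\eta f)^\sharp,\qquad\partial_t^\eta f:=\partial_tf-\eta\cdot\nabla f+\omega\times f.
\end{align*}
Let $S_\eta(t,s)$ be the evolution operator of $\partial_t^\eta f=\Delta f$. In the inertial frame it is $e^{(t-s)\Delta}$. The kernel of $e^{\sigma\Delta}P\,\div$ is bounded by $C(|x|+\sqrt\sigma)^{-4}$, and the heat equation has maximal $L^2(L^5)$ regularity; see \cite[Chapters 7 and 11]{lr}. Hence, with constants independent of $\eta$ and $t_1$,
\begin{align}
&\|S_\eta(t,s)P\,\div H\|_r\le C(t-s)^{-\frac12-\frac32(\frac1q-\frac1r)}\|H\|_q\qquad(1\le q\le r\le\infty),\label{qr}\\
&\Big\|\nabla\int_0^tS_\eta(t,s)P\,\div H(s)\,ds\Big\|_{L^2(0,t_1;L^5)}\le C\|H\|_{L^2(0,t_1;L^5)}.\label{mr}
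\end{align}
When $\eta$ is defined for all $t\in\R$, we set
\begin{align}
W_\eta(t,x)&=\int_0^\infty\big(1+|h(t)+Q(t)x-h(t-\sigma)|+\sqrt\sigma\big)^{-4}d\sigma,\label{W}\\
\K_\eta H(t)&=\int_{-\infty}^tS_\eta(t,s)P\,\div H(s)\,ds.\notag
\end{align}
For $\eta=-e_1$, the operator $S_\eta$ is the Oseen semigroup and $W_\eta$ is comparable to $(1+|x|)^{-3/2}(1+|x|-x_1)^{-3/2}$.

\subsection{Main theorems}
\quad The first theorem collects the properties of the weight.
\begin{thm}\label{thmW}
Suppose that $|\xi(t)|\le1$ for $t\in\R$. The following hold with constants independent of $\eta$.
\begin{enumerate}
\item $(1+|x|)^{-3}\le CW_\eta(t,x)$, and $\|W_\eta(t)\|_q\le C(q)$ for $3/2<q\le\infty$.
\item Let $\mathsf w=1$ or $\mathsf w=W_\eta$. If $\langle H\rangle_2\le g\,\mathsf w$ on $\R\times\R^3$, then
\begin{align*}
\langle\K_\eta H\rangle_5\le C\sup_{s}\|g(s)\|_{5/2}\ \mathsf w.
\end{align*}
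\item If $\eta$ is $T$-periodic, then $W_\eta(t,x)\le C(1+|x|)^{-3/2}$ and $\|(1+|x|)W_\eta(t)\|_5\le C$.
\end{enumerate}
\end{thm}

The second theorem provides the periodic motion and describes its wake.
\begin{thm}\label{thmper}
Let $T>0$. There is $\ep_0>0$ such that, if $u_*$ is a $T$-periodic thrust with
\begin{align}\label{eps}
\ep:=\sup_t\big(\|u_*(t)\|_{C^3}+\|\partial_tu_*(t)\|_{C^1}\big)\le\ep_0,
\end{align}
then there is a $T$-periodic $U=a+\hat U$ with $\hat U\in L^\infty(\R;\V)$ and $\partial_t\hat U\in L^2_\loc(\R\times\R^3)$, which satisfies $\L_U(U,\varphi)=0$ for $\varphi\in\V_c$ and
\begin{align*}
\langle\hat U\rangle_5\le C\ep W_{\eta_U},\qquad\sup_t\big(\|\nabla\hat U\|_2+\|(1+|x|)\hat U\|_5\big)\le C\ep.
\end{align*}
\end{thm}

We turn to stability. The basic motion in the next theorem may depend on time in any way.
\begin{thm}\label{thmstab}
There is $\ep_1>0$ with the following property. Let $u_*$ be a thrust on $[0,\infty)$. Let $U=a+\hat U$ satisfy $\hat U\in L^\infty(0,\infty;\V)$, $\partial_t\hat U\in L^2_\loc([0,\infty)\times\R^3)$, $\L_U(U,\varphi)=0$ for $\varphi\in\V_c$, and
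\begin{align}\label{small}
\sup_t\big(\|u_*\|_{C^2}+\|\nabla\hat U\|_2+\|(1+|x|)\hat U\|_5\big)\le\ep_1.
\end{align}
Let $u$ be a weak solution whose thrust equals $u_*$ for $t\ge t_0$.
\begin{enumerate}
\item The convergence $(\ref{conv})$ holds. Moreover, for every $R$,
\begin{align*}
\int_{t_0}^\infty\big(|\omega_u-\omega_U|^2+\|\nabla(u-U)\|_{2,B_R}^2\big)\,dt<\infty.
\end{align*}
\item If $t_0=0$ and $\delta=\|u_0-U(0)\|_2$, then for all $t\geq0$
\begin{align*}
|\xi_u-\xi_U|+|\omega_u-\omega_U|\le C\delta,\qquad\|u(t)-U(t)\|_2\le C(\delta+\delta^{1/20}).
\end{align*}
\end{enumerate}
\end{thm}

The last theorem solves the starting problem, which is the case $u_0=0$.
\begin{thm}\label{thmatt}
Let $u_*$ and $U$ be as in Theorem \ref{thmper}, with $\ep_0$ decreased if necessary. Take any $u_0\in\H$ and any thrust that equals $u_*$ for large $t$.
\begin{enumerate}
\item Every weak solution satisfies $(\ref{conv})$.
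\item We have $\|u(t)-U(t)\|_2\to0$ as $t\to\infty$ for at least one weak solution, and for every weak solution that satisfies $(\ref{EI})$ for almost all $s$ and all $t>s$.
\item $U$ is the only $T$-periodic weak solution with thrust $u_*$. It is steady if $u_*$ is steady.
\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{thmW}}
\quad Put $d(\sigma,x)=1+|x|+\sqrt\sigma$ and $\theta(\sigma)=1+\sigma^{-19/20}$. By scaling,
\begin{align}\label{dq}
\|d(\sigma,\cdot)^{-4}\|_q=C(1+\sqrt\sigma)^{-4+3/q}\qquad(1\le q\le\infty).
\end{align}
We need a local form of (\ref{qr}) and a geometric lemma.

\begin{lem}\label{lemker}
For $\sigma>0$ and $x\in\R^3$,
\begin{align*}
\langle e^{\sigma\Delta}P\,\div H\rangle_5(x)\le C\theta(\sigma)\int_{\R^3}d(\sigma,x-z)^{-4}\langle H\rangle_2(z)\,dz.
\end{align*}
\end{lem}
\begin{proof}
Suppose that $\sigma\ge1$, or that $H$ vanishes in $B_2(x)$. Then the kernel bound shows that the left side is at most $C\int d(\sigma,x-z)^{-4}|H(z)|\,dz$. By Fubini's theorem we may replace $|H|$ here by $C\langle H\rangle_1\le C\langle H\rangle_2$. If $\sigma<1$, the part of $H$ in $B_2(x)$ contributes at most $C\sigma^{-19/20}\|H\|_{2,B_2(x)}$, by (\ref{qr}). Covering $B_2(x)$ by balls of radius $1/2$, we find $\|H\|_{2,B_2(x)}\le C\int_{B_3(x)}\langle H\rangle_2\,dz$.
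\end{proof}

\begin{lem}\label{lemhelix}
Let $\gamma$ be a uniform motion along a helix, a circle or a line, with $\gamma(0)=0$. For $0<r\le|x|/4$ and $\Sigma>0$,
\begin{align*}
\big|\{\sigma\in[0,\Sigma]\mid|\gamma(\sigma)-x|\le r\}\big|\le8\pi r\Sigma/|x|.
\end{align*}
\end{lem}
\begin{proof}
Project orthogonally onto the direction of the axis and onto the plane perpendicular to it. One of the two projections of $x$, say $\check x$, has length at least $|x|/\sqrt2$. The same projection $\check\gamma$ of $\gamma$ moves with constant speed $\lambda$ on a line or a circle through $0$, and we may assume $\lambda>0$. The disc of radius $r$ about $\check x$ has distance at least $|x|/4$ from $0$. It meets the line or circle in at most one arc, whose length is at most $2\pi r$. So each passage of $\check\gamma$ through the disc lasts at most $2\pi r/\lambda$. Each passage is preceded by a separate trip from $0$ to the disc, which lasts at least $|x|/(4\lambda)$. Thus at most $4\lambda\Sigma/|x|$ passages begin before time $\Sigma$.
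\end{proof}

\noindent{\bf Proof of Theorem \ref{thmW}.} We work in the inertial frame, where
$W(t,x)=\int_0^\infty d(\sigma,x-h(t-\sigma))^{-4}d\sigma$.
If $L=1+|x-h(t)|$ and $\sigma\le L$, then $d(\sigma,x-h(t-\sigma))\le3L$. This gives the lower bound in assertion 1. The $L^q$ bound follows from (\ref{dq}) and Minkowski's inequality.

For assertion 2, let $g_0=\sup_s\|g(s)\|_{5/2}$. By (\ref{dq}) and H\"older's inequality,
\begin{align}\label{hold}
\int d(\sigma,x-z)^{-4}g(s,z)\,dz\le Cg_0(1+\sigma)^{-11/10}.
\end{align}
Together with Lemma \ref{lemker}, this settles the case $\mathsf w=1$. For $\mathsf w=W$, the same lemma gives
\begin{align*}
\langle\K H(t)\rangle_5(x)\le C\int_0^\infty\int_0^\sigma\theta(\tau)\int d_1^{-4}d_2^{-4}g(t-\tau,z)\,dz\,d\tau\,d\sigma,
\end{align*}
where $d_1=d(\tau,x-z)$ and $d_2=d(\sigma-\tau,z-h(t-\sigma))$. Put $d_0=d(\sigma,x-h(t-\sigma))$. Since $d_0\le d_1+d_2$, we have
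\begin{align*}
d_1^{-4}d_2^{-4}\le16\,d_0^{-4}(d_1^{-4}+d_2^{-4}).
\end{align*}
The assertion now follows from (\ref{hold}), because
$\int_0^\sigma\theta(\tau)\{(1+\tau)^{-11/10}+(1+\sigma-\tau)^{-11/10}\}\,d\tau$ is bounded in $\sigma$.

For assertion 3, fix $t$ and choose the inertial frame so that $h(t)=0$ and $Q(t)=\mathbb I$. Let $\mathcal Gx=h(t-T)+Q(t-T)x$. Periodicity gives $h(t-jT)=\mathcal G^j(0)$ for $j=0,1,\dots$, and $|\mathcal G(0)|\le T$. The map $\mathcal G$ is a translation or a screw motion with angle at most $\pi$. Hence there is a curve $\gamma$ as in Lemma \ref{lemhelix} with $\gamma(jT)=\mathcal G^j(0)$ and $|\gamma'|\le\pi/2<2$. We get $|h(t-\sigma)-\gamma(\sigma)|\le3T$, and so
\begin{align*}
W(t,x)\le C\int_0^\infty d(\sigma,x-\gamma(\sigma))^{-4}d\sigma.
\end{align*}
Let $|x|\ge1$. The times with $|\gamma(\sigma)-x|>|x|/4$ contribute at most $C|x|^{-2}$. All other times satisfy $\sigma\ge|x|/4$. By Lemma \ref{lemhelix}, those in $[\Sigma/2,\Sigma]$ contribute at most
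\begin{align*}
C\int_0^\infty(r+\sqrt\Sigma)^{-5}\,\frac{r\Sigma}{|x|}\,dr\le C\Sigma^{-1/2}|x|^{-1}.
\end{align*}
Summing over dyadic $\Sigma\ge|x|/4$, we obtain $W\le C|x|^{-3/2}$. For $|x|\le1$ we use assertion 1. Finally, $(1+|x|)W\le CW^{1/3}$, and $W$ is bounded in $L^{5/3}$ by assertion 1.\qed

\section{Cut-off near the boundary}
\quad We use the following result of Costabel and McIntosh \cite{cm}. On a ball there is a linear operator $\mathsf A$, bounded from $W^{s,q}$ to $W^{s+1,q}$ for all $s\in\R$ and $1<q<\infty$, such that $\rot\mathsf Af=f$ whenever $\div f=0$. We take the ball $B_{R_1}$ and, after averaging over $SO(3)$, assume that $\mathsf A$ commutes with rotations. Let $\chi\in C_0^\infty(B_{2R_0})$ be radial with $\chi=1$ on $B_{R_0}$, and put
\begin{align*}
\Pi f=\rot(\chi\mathsf Af).
\end{align*}
Then $\Pi$ is bounded from $W^{s,q}(B_{R_1})$ to $W^{s,q}(\R^3)$ and commutes with rotations. The field $\Pi f$ is solenoidal and supported in $B_{2R_0}$, and it equals $f$ on $B_{R_0}$ if $\div f=0$.

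For $j\geq1$ let $\Pi_jf=(\Pi[f(j\,\cdot)])(\cdot/j)$. By scaling, the $\Pi_j$ are uniformly bounded on $L^3(\R^3)$ and on $H^s(\R^3)$ for $s=-1,0,1$. Moreover,
\begin{align}\label{Pij}
\Pi_jf\to f\ \text{ in }H^s(\R^3)\qquad\text{for solenoidal }f\in H^s(\R^3),\ s=-1,0,1.
\end{align}
Indeed, for a solenoidal $f\in C_0^\infty$ the smoothing property of $\mathsf A$ gives $\|\Pi_jf-f\|_{H^1}=O(1/j)$, and such fields are dense.

Fix $\phi\in C_0^\infty(B_{R_0})$ with $\int\phi=1$, and set
\begin{align*}
\bar f=\int\phi f\,dx,\qquad Ef=\Pi(f-\bar f).
\end{align*}
If $f$ is solenoidal, then $f-Ef=\bar f$ on $B_{R_0}$. Poincar\'e's inequality gives
\begin{align}\label{E}
\|Ef\|_{H^1}\le C\|\nabla f\|_{2,B_{R_1}}.
\end{align}
Since $E$ is bounded on $L^2$ and on $H^{-1}$, its adjoint $E^*$ is bounded on $L^2$ and on $H^1$. The field $E^*v$ is supported in $\overline{B_{R_1}}$ and depends only on $v|_{B_{2R_0}}$.

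The next lemma replaces the body by a compactly supported source. Apart from a time derivative, the source is in divergence form. This is how the absence of external forces enters.

\begin{lem}\label{lemcut}
Let $v,\tilde v$ be locally square integrable in time with values in $\V$. Put $u=a+v$ and $\tilde u=a+\tilde v$, and suppose that $\eta=\eta_{\tilde u}$ is locally bounded in time. Assume $\L_{\tilde u}(u,\varphi)=0$ for all $\varphi\in\V_c$, and set
\begin{align}\label{G}
G=\mathsf p\,\phi-E^*v,\qquad\mathsf p=\int_\O(\rho-1)v\,dx.
\end{align}
Then there is a tensor field $F$, supported like $G$ in $\overline{B_{R_1}}$, such that
\begin{align}
&\partial_t^\eta(v+G)-\Delta v+\tilde v\cdot\nabla(v+G)+\nabla\pi=\div F\quad\text{in }\R^3,\label{whole}\\
&\|G\|_{H^1}\le C\|\nabla v\|_2,\qquad\|F\|_2\le C\|\nabla v\|_2(1+\|\nabla\tilde v\|_2).\label{FG}
\end{align}
If $v$ is weakly continuous with values in $L^2$ or in $L^6$, then for $s<t$
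\begin{align}\label{duh}
v(t)=-PG(t)+S_\eta(t,s)(v+PG)(s)+\int_s^tS_\eta(t,\tau)P\,\div\big[F-\nabla G-\tilde v\otimes(v+G)\big]\,d\tau.
\end{align}
\end{lem}
\begin{proof}
Let $\varphi\in C_0^\infty(\R^3)$ be solenoidal and put $\psi=\varphi-E\varphi$. Then $\psi\in\V_c$, and $\psi=\bar\varphi$ on $B_{R_0}$. We have $\int_Da\,dx=0$, since $a$ is solenoidal and tangential. Writing $\omega=\omega_{\tilde u}$ and using the skew-symmetry of $c$, we obtain
\begin{align*}
(u,\psi)_\rho&=(v,\psi)+\mathsf p\cdot\bar\varphi=(v+G,\varphi),\qquad 2(\DD u,\DD\psi)_D=(\nabla v,\nabla\psi),\\
c(\tilde u;u,\psi)&=-\big((\tilde v-\eta)\cdot\nabla\psi,v\big)+(\omega\times v,\psi)+(\omega\times\mathsf p)\cdot\bar\varphi.
\end{align*}
Thus $\L_{\tilde u}(u,\psi)=0$ becomes
\begin{align*}
\big(\partial_t^\eta(v+G)-\Delta v+\tilde v\cdot\nabla(v+G),\varphi\big)=-\ell(\varphi),
\end{align*}
where
\begin{align*}
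\ell(\varphi)={}&-(\nabla v,\nabla E\varphi)+\big((\tilde v-\eta)\cdot\nabla E\varphi,v\big)+\big((\tilde v-\eta)\cdot\nabla\varphi,G\big)\\
&-(\omega\times v,E\varphi)-\big(v,E(\omega\times\varphi)\big).
\end{align*}
By (\ref{E}), $|\ell(\varphi)|\le C\|\nabla v\|_2(1+\|\nabla\tilde v\|_2)\|\nabla\varphi\|_{2,B_{R_1}}$. The Riesz representation theorem yields $F$ with $\ell(\varphi)=(F,\nabla\varphi)$. This proves (\ref{whole}) and (\ref{FG}). In the inertial frame, (\ref{whole}) is a heat equation for $v+PG$. Testing it with backward heat flows of solenoidal test functions gives (\ref{duh}).
\end{proof}

\section{Proof of Theorem \ref{thmper}}
\quad We first solve the linear problem
\begin{align}\label{lin}
\L_{a+\tilde v}(a+v,\varphi)=0\qquad(\varphi\in\V_c)
\end{align}
for a given $\tilde v$. The treatment of the rotation term in the second energy estimate below follows the approach of Galdi and Silvestre \cite{gs}.

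\begin{lem}\label{lemlin}
Let $u_*$ be $T$-periodic with $\ep\le1$ in $(\ref{eps})$. Let $\tilde v\in C(\R;L^2_\loc)$ be $T$-periodic with values in $\V$ and $\|\nabla\tilde v\|_2\le1$. Then $(\ref{lin})$ has a $T$-periodic solution with values in $\V$ such that
\begin{align*}
\sup_t\|\nabla v\|_2+\sup_{j\ge R_1}j^{-1}\|\partial_tv\|_{2,(0,T)\times B_j}\le C\ep.
\end{align*}
\end{lem}
\begin{proof}
For $R>R_1$ let $\V_R$ consist of the elements of $\V$ that vanish outside $B_R$, and let $\H_R$ be its closure in $L^2$. Let $A$ be the self-adjoint operator in $\H_R$ defined by $(Av,\varphi)_\rho=(\nabla v,\nabla\varphi)$. In $D\cap B_R$, a field $v$ in the domain of $A$ solves the Stokes system with right side $Av$. Heywood's estimate \cite[Lemma 1]{hey} for the Dirichlet problem has a constant that depends on the regularity of the boundary but not on the size of the domain. After subtracting a fixed extension of the rigid boundary values, it gives
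\begin{align}\label{hey}
\|\nabla^2v\|_{2,D\cap B_R}\le C(\|Av\|_2+\|\nabla v\|_2),\qquad
\|\nabla v\|_3\le C\|\nabla v\|_2^{1/2}(\|Av\|_2+\|\nabla v\|_2)^{1/2},
\end{align}
uniformly in $R$.

We impose (\ref{lin}) on the span of finitely many eigenfunctions of $A$. Testing with $v$ gives $\frac d{dt}\|v\|_\rho^2+\|\nabla v\|_2^2\le C\ep^2$. The period map of the homogeneous system is a strict contraction. So there is a $T$-periodic Galerkin solution, and it satisfies $\int_0^T\|\nabla v\|_2^2\,dt\le C\ep^2$.

Put $\zeta=(1-\chi)\,\omega_{\tilde v}\times x$ and $[\zeta,v]=\zeta\cdot\nabla v-v\cdot\nabla\zeta$. The field $\zeta$ is solenoidal and tangent to $\partial B_R$, and it vanishes near $\O$. Hence $[\zeta,v]\in\V_R$. Since $\int\zeta\cdot\nabla|\nabla v|^2=0$, $\nabla\zeta$ is bounded and $\nabla^2\zeta$ has compact support, we get
\begin{align}\label{comm}
|([\zeta,v],Av)_\rho|=|(\nabla[\zeta,v],\nabla v)|\le C\|\nabla v\|_2^2.
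\end{align}
Outside $B_{2R_0}$, the terms of $c$ that contain $\omega_{\tilde v}$ add up to $-[\zeta,v]$. We integrate by parts in $(\DD a,\DD\varphi)_D$ and note that the boundary term involves only $\xi_\varphi$ and $\omega_\varphi$. This gives, for $\varphi\in\V_R$,
\begin{align}\label{rest}
\big|\L_{a+\tilde v}(a+v,\varphi)-(\partial_tv-[\zeta,v]+Av,\varphi)_\rho\big|\le C(\ep+\|\nabla v\|_2+\|\nabla v\|_3)\|\varphi\|_2.
\end{align}
Taking $\varphi=Av$ and using (\ref{hey}) and (\ref{comm}), we find
\begin{align*}
\frac d{dt}\|\nabla v\|_2^2+\|Av\|_\rho^2\le C(\ep^2+\|\nabla v\|_2^2).
\end{align*}
By periodicity, $\sup_t\|\nabla v\|_2^2+\int_0^T\|Av\|_2^2\,dt\le C\ep^2$.

We let the number of eigenfunctions tend to infinity. The weak limit solves (\ref{lin}) for all $\varphi\in\V_R$. As $[\zeta,v]\in\H_R$, estimate (\ref{rest}) shows that $\partial_tv-[\zeta,v]$ is bounded by $C\ep$ in $L^2((0,T)\times\R^3)$. Moreover, $\|[\zeta,v]\|_{2,B_j}\le Cj\|\nabla v\|_2$. A weak limit as $R\to\infty$ has the required properties.
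\end{proof}

The wake is obtained from Theorem \ref{thmW}. We write $\|v\|_*=\|\langle v\rangle_5\|_{5/2}$.
\begin{lem}\label{lemwake}
There is $\kappa\in(0,1]$ with the following property. If $v,\tilde v\in L^\infty(\R;\V)\cap C(\R;L^2_\loc)$ satisfy $(\ref{lin})$ and $\sup_t(\|\nabla\tilde v\|_2+\|\tilde v\|_*)\le\kappa$, then
\begin{align*}
\langle v\rangle_5\le C\Lambda W_{\eta_{\tilde v}},\qquad\text{where }\Lambda=\sup_t\|\nabla v\|_2.
\end{align*}
\end{lem}
\begin{proof}
Put $\eta=\eta_{\tilde v}$. For small $\kappa$ we have $|\xi_{\tilde v}|\le1$. Let $s\to-\infty$ in (\ref{duh}). Since $v+PG$ is bounded in $L^6$, the second term on the right tends to zero uniformly. We obtain
\begin{align}\label{inteq}
v+\K_\eta(\tilde v\otimes v)=-PG+\K_\eta F_1,\qquad F_1=F-\nabla G-\tilde v\otimes G.
\end{align}
By (\ref{FG}) and assertion 1 of Theorem \ref{thmW},
\begin{align*}
\langle PG\rangle_5\le C\Lambda(1+|x|)^{-3}\le C\Lambda W_\eta,\qquad\langle F_1\rangle_2\le C\Lambda\,\mathbf 1_{B_{R_1+1}}W_\eta.
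\end{align*}
By assertion 2, the right side of (\ref{inteq}) is therefore at most $C\Lambda$ in the norm $\sup\langle\cdot\rangle_5/W_\eta$.

We have $\langle\tilde v\otimes f\rangle_2\le C\langle\tilde v\rangle_5\langle f\rangle_5$. So, again by assertion 2, the map $f\mapsto\K_\eta(\tilde v\otimes f)$ has norm at most $C\kappa\le1/2$, both for $\sup\langle\cdot\rangle_5$ and for $\sup\langle\cdot\rangle_5/W_\eta$. The first of these norms is finite for $v$, because $v$ is bounded in $L^6$. Hence $v$ is given by the Neumann series, and this series also converges in the second norm.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thmper}.} Let $\mathcal C$ be the set of $T$-periodic $v\in C(\R;L^2_\loc)$ with values in $\V$ such that
\begin{align*}
\sup_t\big(\|\nabla v\|_2+\|v\|_*\big)+\sup_{j\ge R_1}j^{-1}\|\partial_tv\|_{2,(0,T)\times B_j}\le K\ep.
\end{align*}
This set is convex. It is compact in $C(\R/T\mathbb Z;L^2_\loc)$ by the theorems of Rellich and Arzel\`a-Ascoli. For $\tilde v\in\mathcal C$ let $\mathcal S(\tilde v)$ be the set of all $v\in\mathcal C$ that solve (\ref{lin}). It is convex, and $\mathcal S$ has a closed graph.

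Suppose $K\ep\le\kappa$. By Lemmas \ref{lemlin} and \ref{lemwake} and the bound $\|W_\eta\|_{5/2}\le C$, equation (\ref{lin}) has a solution for which the quantity defining $\mathcal C$ is at most $C_1\ep$, with $C_1$ independent of $K$. We choose $K=C_1$ and $\ep_0=\min\{1,\kappa/K\}$. Then $\mathcal S(\tilde v)$ is never empty.

An upper semicontinuous map with nonempty closed convex values on a compact convex subset of a locally convex space has a fixed point (Fan \cite{fan}). So there is $\hat U\in\mathcal S(\hat U)$, and $U=a+\hat U$ is a periodic solution. Lemma \ref{lemwake} gives $\langle\hat U\rangle_5\le C\ep W_{\eta_U}$. By assertion 3 of Theorem \ref{thmW},
\begin{align*}
\|(1+|x|)\hat U\|_5\le C\|(1+|x|)\langle\hat U\rangle_5\|_5\le C\ep.\tag*{\qed}
\end{align*}

\section{Proof of Theorem \ref{thmstab} and Theorem \ref{thmatt}}
\noindent{\bf Proof of Theorem \ref{thmstab}.} We write $\ep=\ep_1$ and shift time so that $t_0=0$. Then (\ref{EI}) holds for $s=0$ with an additional finite constant $e_0\ge0$ on the right. In the situation of assertion 2 we have $e_0=0$. Put
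\begin{align*}
\eta=\eta_u,\qquad\omega=\omega_u,\qquad\eta_d=\eta_u-\eta_U=\xi_d+\omega_d\times x.
\end{align*}
These are locally bounded in time, but no smallness is known for them. The constants $C$ in Steps 1--4 do not depend on $u$.

\medskip\noindent{\it Step 1. The flow along the disturbed path.} Let $F,G$ be given by Lemma \ref{lemcut} with $v=\tilde v=\hat U$, and put $M=\hat U+G$. By (\ref{small}), (\ref{FG}) and H\"older's inequality,
\begin{align}\label{basic}
\|F\|_2+\|G\|_{H^1}+\|\nabla M\|_2+\|(1+|x|)M\|_5+\|\hat U\|_{19/10}\le C\ep.
\end{align}
We keep this source but change the frame from $\eta_U$ to $\eta$. That is, we solve
\begin{align}\label{V}
V(t)=-PG(t)+S_\eta(t,0)(\hat U+PG)(0)+\int_0^tS_\eta(t,s)P\,\div\big[F-\nabla G-V\otimes(V+G)\big]\,ds.
\end{align}
For $19/10\le q\le5$, estimate (\ref{qr}) gives
\begin{align}\label{ker2}
\|S_\eta(t,s)P\,\div H\|_q\le C\min\{(t-s)^{-19/20},(t-s)^{-6/5}\}\,(\|H\|_1+\|H\|_2),
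\end{align}
and the kernel on the right is integrable. For small $\ep$, the contraction principle yields a solution with
\begin{align}\label{Vb}
\sup_t\big(\|V(t)\|_{19/10}+\|V(t)\|_5\big)\le C\ep,
\end{align}
whatever $\eta$ is. The bracket in (\ref{V}) is bounded in $L^2$, and $\partial_tG$ is locally square integrable by (\ref{G}). The $L^2$ theory of the heat equation therefore gives
\begin{align}\label{Vreg}
V\in C([0,\infty);L^2),\qquad\sup_t\int_t^{t+1}\|\nabla V\|_2^2\,ds\le C,\qquad\partial_t^\eta V\in L^2_\loc([0,\infty);H^{-1}).
\end{align}
We define
\begin{align*}
y=V-\hat U,\qquad Y=y-Ey,\qquad Z=U+Y,\qquad w=u-Z,
\end{align*}
and put $n(t)=\|\nabla w(t)\|_2$ and $N(t)=\|\nabla y(t)\|_5$. Note that $y(0)=0$ and that $y$ also satisfies (\ref{Vb}). Since $Y=\bar y$ on $B_{R_0}$, we have $w(t)\in\V$ for almost every $t$, and
\begin{align}\label{etad}
\eta_d=\bar y+\eta_w,\qquad\omega_d=\omega_w.
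\end{align}

\noindent{\it Step 2. Estimate of $\nabla y$.} Subtracting (\ref{whole}) for $\hat U$ from the equation for $V$, we obtain
\begin{align}\label{yeq}
\partial_t^\eta y-\Delta y+\nabla\pi=-V\cdot\nabla y-\div\big((y-\eta_d)\otimes M\big)-\omega_d\times M.
\end{align}
By duality, the Hardy and Sobolev inequalities in $\dot W^{1,5/4}$ show that a field $f$ can be written as $\div H$ with $\|H\|_5\le C\||x|f\|_5$, or with $\|H\|_5\le C\|f\|_{15/8}$, whenever the respective norm is finite. We use this to write the right side of (\ref{yeq}) as a divergence in two ways.

First, by (\ref{basic}) it equals $\div H_1$, where
\begin{align}\label{H1}
H_1=-V\otimes y-y\otimes M+H_0,\qquad\|H_0\|_5\le C\ep(|\xi_d|+|\omega_d|).
\end{align}
On a bounded time interval, Duhamel's formula and (\ref{qr}) improve the bound for $y$ from $L^5$ to $L^{12}$, and then to $L^\infty$. Hence $H_1$ is bounded in $L^5$ there, and $N$ is locally square integrable by (\ref{mr}).

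Second, Morrey's inequality and (\ref{etad}) give
\begin{align}\label{gal}
|y-\eta_d|\le|y-\bar y|+|\eta_w|\le C(1+|x|)(N+n).
\end{align}
The mean $\bar y$ has canceled here; this is the Galilean invariance. We also have $\|V\cdot\nabla y\|_{15/8}\le\|V\|_3N$ and $|\omega_d|\le Cn$. By (\ref{basic}) and (\ref{Vb}), the right side of (\ref{yeq}) equals $\div H_2$, where
\begin{align}\label{H2}
\|H_2\|_5\le C\ep(N+n).
\end{align}
For small $\ep$, maximal regularity (\ref{mr}) now gives
\begin{align}\label{Nn}
\|N\|_{L^2(0,t)}\le C\ep\|n\|_{L^2(0,t)}\qquad(t>0).
\end{align}
Since $\partial_t^\eta y=\Delta y+P\,\div H_2$, we also have
\begin{align}\label{dty}
\|\partial_t^\eta y\|_{H^{-1}(B_{R_1})}\le C(N+\ep n).
\end{align}

\noindent{\it Step 3. The error near the boundary.} Let $\varphi\in\V_c$. The equation for $U$ gives
\begin{align*}
\L_u(Z,\varphi)=\L_u(Y,\varphi)+\big((w+Y-\eta_d)\cdot\nabla U,\varphi\big)_D+(\omega_d\times U,\varphi)_\rho.
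\end{align*}
On $B_{R_0}$ we have $Y=\bar y$, and outside $B_{R_0}$ we have $u=w+V-Ey$. We subtract (\ref{yeq}) tested with $\varphi$ and arrive at
\begin{align}\label{res}
\L_u(Z,\varphi)=(w\cdot\nabla Z,\varphi)_D+I_1+I_2+I_3,
\end{align}
where
\begin{align*}
I_1&=-(\partial_t^\eta Ey,\varphi)+\int_\O(\rho-1)(\bar y'+\omega\times\bar y)\cdot\varphi\,dx,\\
I_2&=-(\nabla Ey,\nabla\varphi)-(V\cdot\nabla Ey+Ey\cdot\nabla Y,\varphi),\\
I_3&=\big((Y-\eta_d)\cdot\nabla U,\varphi\big)_D-\big((y-\eta_d)\cdot\nabla M,\varphi\big)+\big(\omega_d\times(\rho U-M),\varphi\big).
\end{align*}
Outside $B_{R_1}$ we have $Y=y$ and $U=M$. So each $I_k$ is an integral over $B_{R_1}$, and we claim that
\begin{align}\label{I}
|I_1|+|I_2|+|I_3|\le C(N+\ep n)\|\nabla\varphi\|_2.
\end{align}
For $I_2$ this follows from $\|Ey\|_{H^1}+\|\nabla Y\|_{2,B_{R_1}}\le CN$ and $\|V\|_3+\|Ey\|_3\le C\ep$. For $I_3$, (\ref{gal}) and (\ref{E}) bound $y-\eta_d$ and $Y-\eta_d$ in $L^3(B_{R_1})$ by $C(N+n)$. It remains to use $|\omega_d|\le Cn$, (\ref{small}) and (\ref{basic}).

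For $I_1$, put $y_0=y-\bar y$. By (\ref{etad}) and $|\bar y|\le C\ep$, we have $|\eta|+|\omega|\le C(\ep+n)$ on $B_{R_1}$. Also
\begin{align*}
\|y_0\|_{2,B_{R_1}}+\|Ey\|_2\le C\min\{\ep,N\}.
\end{align*}
Hence $\eta\cdot\nabla y_0$, $\omega\times y_0$, $\eta\cdot\nabla Ey$ and $\omega\times Ey$ are all bounded in $H^{-1}(B_{R_1})$ by $C\ep(N+n)$. Now
\begin{align*}
\bar y'+\omega\times\bar y&=\int\phi\,(\partial_t^\eta y+\eta\cdot\nabla y_0)\,dx,\\
\partial_tEy&=\Pi\big[\partial_t^\eta y+\eta\cdot\nabla y_0-\omega\times y_0-(\bar y'+\omega\times\bar y)\big].
\end{align*}
The claim for $I_1$ follows from (\ref{dty}) and the boundedness of $\Pi$ on $H^{-1}$.

\medskip\noindent{\it Step 4. The energy of $w$.} We have $\hat Z=V-Ey$. Put $\hat Z_j=\Pi_jV-Ey$ and $w_j=\hat u-\hat Z_j$. The field $\hat Z_j$ has compact support and equals $\hat Z$ on $B_{jR_0}$. On bounded time intervals it lies in $C(L^2)\cap L^2(\V)\cap L^\infty(L^3)$. Its time derivative lies in $L^2(H^{-1})$ and is square integrable near $\O$. After mollification in time, $\hat Z_j$ is therefore an admissible test function for $u$. Combining the resulting identity with (\ref{EI}), we get
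\begin{align*}
\frac12\|w_j(t)\|_\rho^2+\int_0^t\|\nabla w_j\|_2^2\,ds\le\frac12\|w_j(0)\|_\rho^2+e_0-\int_0^t\L_u(a+\hat Z_j,w_j)\,ds.
\end{align*}
The unbounded coefficient $\omega\times x$ occurs here only within $\partial_t^\eta\hat Z_j$. Since $\Pi_j$ commutes with rotations,
\begin{align*}
\partial_t^\eta\Pi_jV=\Pi_j(\partial_t^\eta V+\xi_u\cdot\nabla V)-\xi_u\cdot\nabla\Pi_jV.
\end{align*}
By (\ref{Pij}) and (\ref{Vreg}), this converges to $\partial_t^\eta V$ in $L^2(0,t;H^{-1})$, and $\hat Z_j\to\hat Z$ in $L^2(0,t;H^1)$. After an integration by parts, the convection term is $-(u\cdot\nabla w_j,\hat Z_j)_D$ plus a boundary term independent of $j$. It converges because $u\cdot\nabla w_j$ converges in $L^1(0,t;L^{3/2})$ and $\hat Z_j$ is bounded in $L^\infty(0,t;L^3)$. Thus the inequality holds with $w$ and $Z$ in the limit.

The identity (\ref{res}) extends to $\varphi=w$ by (\ref{Pij}). As $\nabla\hat Z$ is skew-symmetric in $\O$,
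\begin{align*}
|(w\cdot\nabla Z,w)_D|=\big|(w\cdot\nabla a,w)_D-(w\cdot\nabla w,\hat Z)\big|\le C\ep n^2.
\end{align*}
Together with (\ref{I}) and (\ref{Nn}), this gives $\int_0^t|\L_u(Z,w)|\,ds\le C\ep\int_0^tn^2\,ds$. For small $\ep$ we conclude that
\begin{align}\label{main}
\sup_t\|w(t)\|_2+\|n\|_{L^2(0,\infty)}+\|N\|_{L^2(0,\infty)}\le C\delta_0,\qquad\delta_0^2:=\|u(0)-U(0)\|_2^2+e_0.
\end{align}
Since $u-U=w+Y$ and $\omega_d=\omega_w$, the integral in assertion 1 is finite.

We next estimate $y$ uniformly. Let $0<\tau\le1$. In Duhamel's formula we use (\ref{H1}) on the last $\tau$ units of time and (\ref{H2}) before that. By (\ref{etad}), $|\xi_d|+|\omega_d|\le C(\|y\|_\infty+\|w\|_2)$. Hence (\ref{qr}) gives
\begin{align*}
\|y(t)\|_\infty\le C\ep\tau^{1/5}\sup_{s\le t}\big(\|y(s)\|_\infty+\|w(s)\|_2\big)+C\int_{\tau<\sigma<t}\sigma^{-4/5}(N+n)(t-\sigma)\,d\sigma.
\end{align*}
The last term is a convolution of two square integrable functions. Taking $\tau=1$, we get $\sup_t\|y\|_\infty\le C\delta_0$. Letting $t\to\infty$ and then $\tau\to0$, we get $\|y(t)\|_\infty\to0$. Interpolation with the bound in $L^{19/10}$ yields
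\begin{align}\label{Y}
|\bar y|\le C\|y\|_\infty,\qquad\|Y\|_2\le C\|y\|_2\le C\|y\|_\infty^{1/20}.
\end{align}
Assertion 2 follows from (\ref{etad}), (\ref{main}) and (\ref{Y}). We also see that $\bar y(t)\to0$ and $\|Y(t)\|_2\to0$.

\medskip\noindent{\it Step 5. Convergence of $w$.} Constants may now depend on $u$. Let $\varphi\in\V_c$. The function $(w(t),\varphi)_\rho$ is square integrable in time. Since $\L_u(w,\varphi)=-\L_u(Z,\varphi)$, it follows from (\ref{res}) and (\ref{I}) that
\begin{align*}
\Big|\frac d{dt}(w,\varphi)_\rho\Big|\le C(\varphi)(n+N+n^2+nN)\in L^2(0,\infty)+L^1(0,\infty).
\end{align*}
So $(w(t),\varphi)_\rho\to0$. As $w$ is bounded in $\H$, it tends to zero weakly in $\H$, and in particular $\xi_w,\omega_w\to0$. By (\ref{etad}), $\xi_d,\omega_d\to0$.

By (\ref{Vreg}) and (\ref{main}), both $\|\hat u(t)\|_2$ and $\int_t^{t+1}\|\nabla\hat u\|_2^2\,ds$ are bounded. We apply Lemma \ref{lemcut} with $v=\tilde v=\hat u$ and $s=0$. The second term on the right of (\ref{duh}) tends to zero in $L^2$. The bracket there is bounded in $L^1\cap L^2$ by $C(1+\|\nabla\hat u\|_2^2)$. Using (\ref{ker2}) and the boundedness of $\hat Z$ in $L^{19/10}$, we can write $w=w^0+w^1$ with
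\begin{align*}
\|w^0(t)\|_2\to0,\qquad\sup_t\int_t^{t+1}\|w^1\|_{19/10}\,ds<\infty.
\end{align*}
Now $\|w\|_{19/9}\le Cn^{3/38}$ by interpolation, and so
\begin{align*}
\|w\|_2^2=(w,w^0)+(w,w^1)\le C\|w^0\|_2+Cn^{3/38}\|w^1\|_{19/10}.
\end{align*}
We take square roots and integrate over $(t,t+1)$. Since $n\in L^2(0,\infty)$, the Cauchy-Schwarz inequality gives $\int_t^{t+1}\|w\|_2\,ds\to0$. As $\|w\|_2$ is bounded and $\|Y(t)\|_2\to0$, this proves (\ref{conv}).\qed

\medskip\noindent{\bf Proof of Theorem \ref{thmatt}.} For small $\ep_0$, the solution of Theorem \ref{thmper} satisfies (\ref{small}). So assertion 1 follows from Theorem \ref{thmstab}.

Suppose that a weak solution satisfies (\ref{EI}) from each time of a sequence $s_k\to\infty$ along which $\|u(s_k)-U(s_k)\|_2\to0$. Then assertion 2 of Theorem \ref{thmstab}, with initial time $s_k$, gives $\|u(t)-U(t)\|_2\to0$. If (\ref{EI}) holds for almost all $s$, such a sequence exists by (\ref{conv}). To construct a solution with such a sequence, start from any weak solution and proceed by induction. By (\ref{conv}) there is $s_k>s_{k-1}+1$ with $\|u(s_k)-U(s_k)\|_2\le1/k$. Replace $u$ on $[s_k,\infty)$ by a weak solution that starts from $u(s_k)$. The result is again a weak solution, and it satisfies (\ref{EI}) from $0,s_1,\dots,s_k$. Letting $k\to\infty$ proves assertion 2.

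By Lemma \ref{lemcut}, $\partial_t^{\eta_U}\hat U\in L^2_\loc(\R;H^{-1})$. Testing the equation for $U$ with $\Pi_j\hat U$ as in Step 4, we obtain (\ref{EI}) with equality for all $s<t$. Thus $U$ is a weak solution. If $u$ is any $T$-periodic weak solution with thrust $u_*$, then $u-U$ is periodic, and it vanishes by (\ref{conv}). If $u_*$ is steady, we apply this to $u=U(\cdot+\tau)$ for every $\tau$ and find that $U$ is steady.\qed

\medskip
We close with the scope of the method.
\begin{rmk}
For a translating body, $(1+|x|)W_\eta$ belongs to $L^q$ only for $q>4$. So the bound of Theorem \ref{thmper} could not have been used in the energy estimate directly. The isotropic bound $(1+|x|)^{-3/2}$ alone would give only $q>6$; the exponent $5$ in (\ref{small}) uses the thinness of the wake.

Our theorems require the final thrust to be small, and they give no rate of convergence. For a ball and small disturbances, Hishida \cite{his} obtains rates, and he needs no weighted bound on the basic flow. For a small thrust with arbitrary dependence on time, assertion 3 of Theorem \ref{thmW} is not available, and we do not know whether (\ref{small}) can always be satisfied.
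\end{rmk}

\end{document}
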